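\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}

\title{\large\textbf{A short proof of the classification of upper motives\\ of inner type $A_n$\\[1ex]
Une preuve courte de la classification des motifs supérieurs\\ de type $A_n$ intérieur}}
\author{Claude}
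\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Résumé}\end{center}
{\small Nous donnons une preuve courte du théorème de De Clercq qui classifie les motifs supérieurs des variétés de drapeaux d'idéaux d'une algèbre centrale simple. Elle ne fait appel ni à l'incompressibilité des variétés de Severi-Brauer généralisées, ni à la formule de réduction d'indice, ni à la $K$-théorie. Elle consiste en un calcul de caractéristiques d'Euler sur une puissance d'une variété de Severi-Brauer, suivi d'une inégalité entre exposants.}

\begin{center}\textbf{Abstract}\end{center}
{\small We give a short proof of De Clercq's theorem classifying the upper motives of the varieties of flags of ideals in central simple algebras. It does not appeal to the incompressibility of generalized Severi-Brauer varieties, to the index reduction formula, or to $K$-theory. It consists of a count of Euler characteristics on a power of a Severi-Brauer variety, followed by an inequality between exponents.}

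\section{Introduction}

Fix a prime $p$, a finite field $\mathbb{F}$ of characteristic $p$ and an arbitrary base field $F$. We work in the category $\CM(F;\mathbb{F})$ of Chow motives over $F$ with coefficients in $\mathbb{F}$. Karpenko \cite{upper} showed that the motive of a projective homogeneous variety under a semisimple group of inner type is a sum of shifts of upper motives. In inner type $A_n$, De Clercq \cite{DC} classified these motives by the following extension of a theorem of Amitsur \cite[Theorem 9.3]{amitsur}.

\begin{theo}\label{main}
Consider central simple $F$-algebras $A$, $A'$, with $p$-primary components $A_p$, $A'_p$. Suppose that the varieties of flags of right ideals $X=X(d_1,\dots,d_k;A)$ and $X'=X(d'_1,\dots,d'_s;A')$ are anisotropic. Then $X$ and $X'$ have isomorphic upper motives in $\CM(F;\mathbb{F})$ if and only if
$$v_p(\gcd(d_1,\dots,d_k))=v_p(\gcd(d'_1,\dots,d'_s))$$
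and the subgroups $\langle[A_p]\rangle$ and $\langle[A'_p]\rangle$ of $\Br(F)$ are equal.
\end{theo}

The proof in \cite{DC}, like its later version in \cite{DC2}, rests on two substantial theorems. The first is the index reduction formula for generalized Severi-Brauer varieties (\cite{blanchet}, \cite{wadsworth}, \cite{MPW}), which comes from the $K$-theory of these varieties. The second is their $p$-incompressibility (\cite[\S4]{upper}, with a shortcut in \cite{simpl}), which comes from the structure theory of motivic decompositions and is used to prove the equality of the valuations.

The proof given here uses neither. The one estimate on indices that we need is proved directly, from the Koszul complex of a point in a product of projective spaces (proposition \ref{count}). Incompressibility is replaced by the observation that the exponent of the algebra divided by the reduced dimension of the ideals is monotone (proposition \ref{ratio}). The case of equality gives both conditions of theorem \ref{main} at once.

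Sections 2 and 3 state the standard facts on algebras and motives which turn theorem \ref{main} into a statement about indices. That statement is proved in section 4, where we also indicate the origin of the ideas involved.

\section{Background on central simple algebras}

We refer to \cite{GS} and \cite[\S1]{KMRT} for the degree $\deg(A)$, the index $\ind(A)$ and the exponent $\exp(A)$ of a central simple $F$-algebra $A$, and for the two facts below. The \emph{reduced dimension} of a right ideal $I\subset A$ is $\dim_F(I)/\deg(A)$.

\begin{itemize}
\item[(A1)] The index of $A$ is the greatest common divisor of the degrees of the finite extensions of $F$ which split $A$. Moreover $\exp(A)\mid\ind(A)\mid\deg(A)$.
\item[(A2)] The $F$-dimension of a finitely generated right $A$-module is a multiple of $\deg(A)\ind(A)$. For $0\leq r\leq\deg(A)$, there is a right ideal of reduced dimension $r$ in $A$ if and only if $\ind(A)\mid r$.
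\end{itemize}

For $0\leq d_1<\dots<d_k\leq\deg(A)$, the smooth projective variety $X=X(d_1,\dots,d_k;A)$ parametrizes the chains of right ideals of $A$ with reduced dimensions $d_1,\dots,d_k$. As in \cite{DC}, a variety is called \emph{isotropic} if it has a closed point of degree prime to $p$, and \emph{anisotropic} otherwise. It is classical that the greatest common divisor of the degrees of the closed points of $X$ is $\ind(A)/\gcd(d_1,\dots,d_k,\ind(A))$ (see \cite[\S2.4]{upper}). Let $D$ be the division algebra in the class of $A_p$. For any field extension $E/F$ the $p$-part of $\ind(A_E)$ is $\ind(D_E)$, so that
\begin{equation}\label{iso}
X_E\text{ is isotropic}\iff v_p(\ind(D_E))\leq v_p(\gcd(d_1,\dots,d_k)).
\end{equation}

A bar will denote extension of scalars to an algebraic closure of $F$. The Severi-Brauer variety $P=X(1;A)$ carries a tautological sheaf of right ideals $\cI\subset A\otimes_F\cO_P$. If we write $\bar A=\End(V)$, the right ideals of reduced dimension $1$ are the spaces $\Hom(V,W)$, where $W\subset V$ is a line. Hence $\bar P$ is a projective space of dimension $\deg(A)-1$, and
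\begin{equation}\label{taut}
\bar\cI\simeq\cO(-1)^{\oplus\deg(A)}.
\end{equation}

\section{Upper motives}

Let $X$ and $X'$ be projective homogeneous $F$-varieties. The motive of $X$ in $\CM(F;\mathbb{F})$ is a finite sum of indecomposable motives. Exactly one of them has a non-zero Chow group in codimension $0$. It is well defined up to isomorphism and is called the \emph{upper motive} of $X$ \cite[Remark 2.13]{upper}.

The \emph{multiplicity} of a correspondence $\gamma\in\CH_{\dim X}(X\times X')\otimes\mathbb{F}$ from $X$ to $X'$ is the scalar $\mu$ such that the push-forward of $\gamma$ to $X$ is $\mu[X]$. The only result on motives that we use is \cite[Corollary 2.15]{upper}, a formal consequence of Rost nilpotence: \emph{the upper motives of $X$ and $X'$ are isomorphic if and only if there are correspondences of multiplicity $1$ from $X$ to $X'$ and from $X'$ to $X$.} It has the following well-known reformulation.

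\begin{lem}\label{crit}
The varieties $X$ and $X'$ have isomorphic upper motives if and only if they are isotropic over the same field extensions of $F$.
\end{lem}

\begin{proof}
Over any extension $E/F$, a correspondence of multiplicity $1$ from $X$ to $X'$ sends zero-cycles with coefficients in $\mathbb{F}$ to zero-cycles of the same degree, by the projection formula. If such a correspondence exists, $X'_E$ is therefore isotropic whenever $X_E$ is. Conversely, suppose that $X'_E$ is isotropic whenever $X_E$ is. Then $X'_{F(X)}$ has a closed point of degree $\delta$ prime to $p$. Its closure in $X\times X'$ has multiplicity $\delta$, which is invertible in $\mathbb{F}$. The same arguments apply with $X$ and $X'$ exchanged.
\end{proof}

\section{Main results}

In this section $D$ and $D'$ are central division $F$-algebras whose degrees are powers of $p$, not assumed equal. We fix two powers $d$ and $m$ of $p$ with
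$$1\leq d<\deg(D),\qquad 1\leq m<\deg(D'),$$
and study the condition
\begin{equation}\tag{$*$}\label{star}
\ind(D'_E)\leq m\ \Longrightarrow\ \ind(D_E)\leq d\qquad\text{for every field extension }E/F.
\end{equation}

The first proposition is not new as a statement: it amounts to the lower bound in the index reduction formula for $X(m;D')$. Our proof combines two known ideas. Bounding an index through Euler characteristics goes back to Schofield and Van den Bergh \cite{SvdB}; see also Krashen and Lieblich \cite{KL}. Trading $X(m;D')$ for a quotient of $X(1;D')^m$ is suggested by the work of Krashen and Saltman \cite{KS} and Kollár \cite{kollar} on symmetric powers. Orbits of exponents, as used below, also occur in index reduction for Weil transfers \cite{saltman}.

\begin{prop}\label{count}
If \eqref{star} holds, there are a divisor $\ell$ of $m$ and a multiple $j\geq0$ of $m/\ell$ such that
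$$\ell\cdot\ind(D\otimes D'^{\otimes j})\leq d.$$
\end{prop}

\begin{proof}
Set $Z=X(1;D')^m$, so that $\bar Z=(\mathbb{P}^n)^m$ with $n=\deg(D')-1\geq1$. Let $\sigma$ be the cyclic permutation of the factors of $Z$, and let $K$ be the subfield of $L=F(Z)$ fixed by $\sigma$. The field $L$ splits $D'$ and $[L:K]=m$, so $\ind(D'_K)\leq m$ by (A1). By \eqref{star} and (A2), $D_K$ has a right ideal $J$ of reduced dimension $d$.

Let $\cE\subset D\otimes_F\cO_Z$ be the subsheaf of the sections whose value at the generic point lies in $J_L=J\otimes_KL$. It is coherent, being the kernel of the map from $D\otimes_F\cO_Z$ to the constant quasi-coherent sheaf $D_L/J_L$. It has generic rank $d\deg(D)$ and is stable under right multiplication by $D$. Since $J_L$ is stable under $\sigma$, we have $\sigma^*\cE\simeq\cE$.

For $a=(a_1,\dots,a_m)\in\{0,\dots,n\}^m$, put $|a|=a_1+\dots+a_m$ and
$$h(a)=\frac{\chi\big(\bar\cE\otimes\cO(-a_1,\dots,-a_m)\big)}{\deg(D)},\qquad c(a)=\binom{n}{a_1}\cdots\binom{n}{a_m},$$
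where $\chi$ is the Euler characteristic of coherent cohomology. Both functions are invariant under cyclic permutations of the $a_i$, the first one because $\sigma^*\cE\simeq\cE$. We claim that
\begin{gather}
h(a)\in\ind(D\otimes D'^{\otimes|a|})\cdot\mathbb{Z},\label{div}\\
d=\sum_a(-1)^{|a|}\,c(a)\,h(a).\label{sum}
\end{gather}

To prove \eqref{div}, let $\cI_i$ be the pull-back to $Z$ of the tautological sheaf of the $i$-th factor. The algebra $C=D\otimes D'^{\otimes|a|}$ acts $\cO_Z$-linearly on the right, factor by factor, on the sheaf
$$\cM=\cE\otimes\cI_1^{\otimes a_1}\otimes\dots\otimes\cI_m^{\otimes a_m}.$$
The cohomology groups of $\cM$ are thus finite-dimensional right $C$-modules, and $\deg(C)\ind(C)$ divides $\chi(\cM)$ by (A2). On the other hand, \eqref{taut} gives
$$\chi(\cM)=\chi(\bar\cM)=\deg(D')^{|a|}\deg(D)\,h(a)=\deg(C)\,h(a),$$
whence \eqref{div}.

To prove \eqref{sum}, choose a closed point $z\in\bar Z$ near which $\bar\cE$ is free. This point is cut out by $n$ linear forms on each of the $m$ factors. Their Koszul complex is a resolution of the skyscraper sheaf of $z$, whose term of degree $t$ is
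$$\bigoplus_{|a|=t}\cO(-a_1,\dots,-a_m)^{\oplus c(a)}.$$
The resolution remains exact after tensoring with $\bar\cE$. Indeed $\bar\cE$ is free near $z$, and away from $z$ the Koszul complex is a bounded exact complex of vector bundles, hence is locally split. We obtain a resolution of the fibre of $\bar\cE$ at $z$, which has dimension $d\deg(D)$. The additivity of $\chi$ now gives \eqref{sum}.

Group the terms of \eqref{sum} into orbits under cyclic permutation. Since $pd$ does not divide $d$, the contribution of some orbit is not divisible by $pd$. Let $\ell$ be the size of this orbit, let $a$ be one of its elements, and set $j=|a|$. The contribution is $\pm\ell\,c(a)h(a)$. By \eqref{div} it is a multiple of $\ell\cdot\ind(D\otimes D'^{\otimes j})$, and this power of $p$ is therefore at most $d$. Finally, $a$ consists of $m/\ell$ copies of a block of length $\ell$, so $m/\ell$ divides $j$.
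\end{proof}

De Clercq compares exponents in \cite{DC} (see also \cite[Lemma 3.4]{DC2}) in the case $d=m$ and $\deg(D)=\deg(D')$, to which he reduces by incompressibility. Comparing the ratios $\exp(D)/d$ and $\exp(D')/m$ makes this reduction unnecessary.

\begin{prop}\label{ratio}
If \eqref{star} holds, then
$$\frac{\exp(D)}{d}\leq\frac{\exp(D')}{m}.$$
In case of equality, $d\leq m$ and $[D]\in\langle[D']\rangle$.
\end{prop}

\begin{proof}
Write $\Br(F)$ additively, and set $\alpha=[D]$ and $\beta=[D']$. With $\ell$ and $j$ as in proposition \ref{count}, put
$$x=\frac{\ell\exp(D')}{m},\qquad y=\frac{d}{\ell}.$$
We have $\ind(\alpha+j\beta)\leq y<\ind(\alpha)$. Hence $y(\alpha+j\beta)=0$ by (A1), and $j\beta\neq0$. As $j$ is a multiple of $m/\ell$, the element $(m/\ell)\beta$ is non-zero as well. Its order is therefore $x$, so that $x>1$ and $xj\beta=0$. Since $x$ and $y$ are powers of $p$, the larger of the two kills $\alpha=(\alpha+j\beta)-j\beta$. Thus
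$$\exp(D)\leq\max(x,y)\leq xy=\frac{d\exp(D')}{m}.$$
If equality holds throughout, then $y=1$ because $x>1$. This gives $d=\ell\leq m$ and $\alpha=-j\beta$.
\end{proof}

\begin{cor}\label{alg}
The following conditions are equivalent:
\begin{itemize}
\item[1)] for every field extension $E/F$, $\ind(D_E)\leq d$ if and only if $\ind(D'_E)\leq m$;
\item[2)] $d=m$ and $\langle[D]\rangle=\langle[D']\rangle$.
\end{itemize}
\end{cor}

\begin{proof}
Assume 1). Proposition \ref{ratio} applies as stated, and also with $(D,d)$ and $(D',m)$ exchanged. The two inequalities are opposite, so both are equalities. We get $d\leq m\leq d$, $[D]\in\langle[D']\rangle$ and $[D']\in\langle[D]\rangle$, which is 2). Conversely, under 2) the algebras $D$ and $D'$ have the same splitting fields. By (A1) they have the same index over every extension of $F$, and 1) follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
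Let $D$ and $D'$ be the division algebras in the classes of $A_p$ and $A'_p$. Let $d$ and $m$ be the largest powers of $p$ dividing $\gcd(d_1,\dots,d_k)$ and $\gcd(d'_1,\dots,d'_s)$ respectively. Since $X$ and $X'$ are anisotropic, \eqref{iso} shows that these powers exist and satisfy $d<\deg(D)$ and $m<\deg(D')$. By lemma \ref{crit} and \eqref{iso}, the upper motives of $X$ and $X'$ are isomorphic exactly when condition 1) of corollary \ref{alg} holds. Condition 2) is the criterion stated in the theorem.
\end{proof}

De Clercq's dichotomy follows as in \cite{DC}. For $G=\PGL_1(A)$, the projective $G$-homogeneous varieties are the varieties of flags of right ideals in $A$. Denote by $\mathfrak{X}_G$ the set of isomorphism classes of their upper motives in $\CM(F;\mathbb{F}_p)$.

\begin{theo}
Let $G=\PGL_1(A)$ and $G'=\PGL_1(A')$. If $\mathfrak{X}_G$ and $\mathfrak{X}_{G'}$ share a class other than that of the motive of $\Spec(F)$, then $\mathfrak{X}_G=\mathfrak{X}_{G'}$.
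\end{theo}

\begin{proof}
By lemma \ref{crit}, the upper motive of an isotropic variety is the motive of $\Spec(F)$. The shared class thus comes from two anisotropic varieties, and $\langle[A_p]\rangle=\langle[A'_p]\rangle$ by theorem \ref{main}. In particular $A_p$ and $A'_p$ have the same index $p^t$. By \eqref{iso} and theorem \ref{main}, $\mathfrak{X}_G$ consists of the motive of $\Spec(F)$ and the upper motives of the $X(p^u;A)$ for $0\leq u<t$, and likewise for $\mathfrak{X}_{G'}$. Theorem \ref{main} identifies the two lists term by term.
\end{proof}

\end{document}
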